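\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{On the Capacity of Noisy Adaptive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the search for $k=n^{\theta+o(1)}$ defective items among $n$ by
adaptive pooled tests whose results pass through a memoryless channel. For every
$0<\theta<1$ and every channel with finitely many outputs, we show that the
capacity is $\max_\pi\min\{I(\pi),(1-\theta)\pi D\}$. Here $I(\pi)$ is the
mutual information of a test that is truly positive with probability $\pi$, and
$D$ is the divergence of the outcome law of a positive test from that of a
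negative test. A strong converse holds, and four stages of testing suffice. We
also find the threshold for polynomial error tolerances, and the optimal error
exponent when $k$ is an upper bound on the number of defectives.
\end{abstract}

\section{Introduction}

In \cite{Hwang}, Hwang showed that $\log_2\binom nk+O(k)$ noiseless adaptive
tests are enough to find $k$ defective items among $n$. If the results pass
through a channel of capacity $C$, then about $\ln\binom nk/C$ tests are
necessary \cite{BJA}. Scarlett \cite{Sca} found that this bound cannot always be
met when $k=n^\theta$ and $\theta$ is close to one. He also gave algorithms made
of two parts. A search produces about $k$ candidates, most of them defective. A
verification step then tests the candidates one at a time and collects the
defectives that were missed. In its basic form, this step starts afresh and
ignores how strongly the search already supports each candidate. More practical
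algorithms appear in \cite{Sca2,TS}. The resulting upper and lower bounds meet
for small $\theta$ and for noise without false positives, but not in general.
Exact thresholds have since been found for particular non-adaptive designs
\cite{CS,Coja}, and for adaptive testing when $k$ is linear in $n$ \cite{HKSZ}.
To our knowledge, the adaptive threshold for $k=n^\theta$ has remained open; see
\cite{AJS} for a survey.

The choice between keeping and discarding observations also arises in Automatic
Repeat reQuest (ARQ) systems. Gopala, Nam and El Gamal \cite{GNE} apply Forney's
erasure rule \cite{Forney} to all the evidence received so far, and request more
redundancy only after the rare erasures. They show that this can attain Forney's
exponent under a deadline, where a decoder that discards old observations falls
short. We carry this idea over to group testing. One erasure rule, applied to the
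search outcomes, both locates and verifies almost all the defectives. The few
remaining ones receive extra tests, which fit within the deadline. A new converse
shows that the scheme is optimal for every $\theta$ and every channel. For
example, with symmetric noise of level $0.11$ and $\theta=0.8$, the threshold is
$0.792\,k\ln n$ tests. The earlier lower bound is $0.577\,k\ln n$, and search
followed by separate verification uses $1.068\,k\ln n$.

Section~\ref{model} sets up the problem and reviews the known bounds.
Section~\ref{main} contains the converse, the matching algorithm and their
consequences. Section~\ref{examples} evaluates the capacity for symmetric, very
noisy and one-sided channels, and Section~\ref{conc} lists what remains open.

\section{The Noisy Group Testing Problem}\label{model}

Let $S\subseteq\{1,\dots,n\}$ be the set of defectives. Test number $t$ specifies
a pool $X_t$ of items. Its true result $U_t$ is $1$ if $X_t$ meets $S$, and $0$
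otherwise. The tester observes an outcome $Y_t$ whose conditional law, given
everything before it, is $W_{U_t}$. Here $W_0\ne W_1$ are fixed distributions on
a finite set $\Y$. Pools may depend on earlier outcomes and on internal
randomness. After at most $T$ tests, where $T$ is the \emph{deadline}, the
algorithm outputs an estimate $\hat S$. A \emph{stage} is a batch of tests whose
pools are all chosen before any of their outcomes is seen.

Throughout, $n\to\infty$ and $k=n^{\theta+o(1)}$ with $0<\theta<1$, so that
$\ln\binom nk=(1-\theta+o(1))k\ln n$. We allow an integer \emph{tolerance} $d$
with $d+1=n^{\phi+o(1)}$ and $0\le\phi<\theta$. Exact recovery is the case $d=0$.

\begin{definition}
A constant $c$ is achievable with tolerance $d$ if there are algorithms with
deadline $ck\ln n$ such that $\Pr\{|\hat S\triangle S|\le d\}\to1$ when $S$ is a
uniformly random set of size $k$. The capacity $C_{GT}(\theta)$ is the supremum
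of $(1-\theta)/c$ over the constants $c$ achievable with $d=0$.
\end{definition}

Put $Q_\pi=\pi W_1+(1-\pi)W_0$ and
\[
I(\pi)=\pi D(W_1\|Q_\pi)+(1-\pi)D(W_0\|Q_\pi),\qquad D=D(W_1\|W_0)\in(0,\infty].
\]
The function $I$ is strictly concave and vanishes at $0$ and $1$. Its maximum is
the Shannon capacity $C$, attained at a point $\pi^*$.

We now recall the cost of separate verification. A search at capacity takes about
$(1-\theta)k\ln n/C$ tests. Each of the $k$ candidates is then checked with a
false acceptance probability of about $1/k$, which takes $\ln k/D$ tests by
Stein's lemma. The total corresponds to
\begin{equation}\label{additive}
c=\frac{1-\theta}{C}+\frac{\theta}{D}.
\end{equation}
For symmetric noise, a refinement in \cite{Sca} uses a stronger guarantee on the
search to reduce the second term, and removes it for small $\theta$. For the same
noise, with crossover probability $\rho$, the converse of \cite{BJA,Sca} is
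\begin{equation}\label{oldlower}
c\ge\max\left\{\frac{1-\theta}{C},\ \frac{\theta}{\ln((1-\rho)/\rho)}\right\},
\end{equation}
where the second term is proved for algorithms that must also handle $k-1$
defectives.

A search test that contains exactly one defective adds $D$, on average, to the
log-likelihood ratio for that item being defective. The search therefore pays for
some or all of the verification. Raising the fraction $\pi$ of positive tests
above $\pi^*$ buys more verification at the price of less information. This
suggests the function
\begin{equation}\label{cstar}
c^*(\lambda)=\min_{0<\pi<1}\ \max\left\{\frac{1-\theta}{I(\pi)},\
\frac{\lambda}{\pi D}\right\},\qquad\lambda>0,
\end{equation}
where $\lambda\ln n$ is the log-likelihood ratio demanded of each defective. The
function $c^*$ is continuous and nondecreasing.

For $c\ge(1-\theta)/C$, let $\pi_c$ be the largest $\pi$ with
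$cI(\pi)\ge1-\theta$. Then $\pi^*\le\pi_c<1$, and $\pi_c$ is continuous and
increasing in $c$. Directly from (\ref{cstar}),
\begin{equation}\label{equiv}
c\ge c^*(\lambda)\quad\Longleftrightarrow\quad
c\ge\frac{1-\theta}{C}\ \text{ and }\ c\,\pi_cD\ge\lambda .
\end{equation}
Define the critical sparsity $\theta_0=1-C/(\pi^*D)$. If $\theta\le\theta_0$,
then $c^*(1)=(1-\theta)/C$. If $\theta\ge\theta_0$, then $c^*(1)$ is the root of
$c\,\pi_cD=1$.

\section{Group Testing with a Deadline}\label{main}

\subsection{The Converse}\label{conv}

In this subsection $S$ is a uniformly random set of size $k$, the constant $c>0$
is fixed, and $T=\lfloor ck\ln n\rfloor$. We may assume that exactly $T$ tests are
made, by adding empty ones. We may also assume that the algorithm is
deterministic. All our estimates are uniform over algorithms, so they can be
averaged over internal randomness.

Let $Y=(Y_1,\dots,Y_T)$. For a set $S'$ of any size, let $P_{S'}$ be the law of
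$Y$ when $S'$ is the defective set, and let $\bar P_j$ be the average of $P_{S'}$
over all $S'$ of size $j$. Write $N=\sum_tU_t$ for the number of truly positive
tests, and $\G=\{|\hat S\triangle S|\le d\}$ for the event of success.

For each outcome sequence, at most $V=(n+1)^d$ sets $S$ lead to success. Summing
over these sets and over the sequences gives, for every distribution $Q$ on
$\Y^T$ and every $\gamma>0$,
\begin{equation}\label{meta}
\Pr\left\{\G,\ \frac{P_S(Y)}{\binom nk}\le\frac{e^{-\gamma}}{V}\,Q(Y)\right\}
\le e^{-\gamma}.
\end{equation}
This is a standard form of the meta-converse \cite{PPV}. We use it with two
choices of $Q$. We also use the following consequence of Chebyshev's inequality:
a sum of $T$ uniformly bounded, adapted random variables exceeds the sum of their
conditional means by more than $T^{2/3}$ with probability $O(T^{-1/3})$.

The first choice shows that a successful run cannot have too many positive tests.

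\begin{lemma}\label{few}
Let $\pi^*\le\pi_0<1$ and $cI(\pi_0)<1-\theta$. Then
$\Pr\{\G,\ N\ge\pi_0T\}\to0$. If $\pi_0=\pi^*$, then $\Pr\{\G\}\to0$.
\end{lemma}
\begin{proof}
Let $Q$ be the $T$-fold product of $Q_{\pi_0}$. Given $S$, the quantity
$\ln(P_S(Y)/Q(Y))$ is a sum of $T$ bounded terms with conditional means
$D(W_{U_t}\|Q_{\pi_0})$. The affine function
$\pi\mapsto\pi D(W_1\|Q_{\pi_0})+(1-\pi)D(W_0\|Q_{\pi_0})$ is the tangent to $I$
at $\pi_0$. Hence, with probability $1-o(1)$,
\[
\ln\frac{P_S(Y)}{Q(Y)}\le T I(\pi_0)+I'(\pi_0)(N-\pi_0T)+T^{2/3}.
\]
We have $I'(\pi_0)\le0$, with equality if $\pi_0=\pi^*$. So if $N\ge\pi_0T$ or
$\pi_0=\pi^*$, the right side is at most $(cI(\pi_0)+o(1))k\ln n$. On the other
hand, apply (\ref{meta}) with $\gamma=k$. On $\G$, outside an event of
probability $e^{-k}$, the left side exceeds
$\ln\binom nk-\ln V-k=(1-\theta-o(1))k\ln n$. The two bounds are incompatible for
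large $n$.
\end{proof}

The second choice is $Q=\bar P_{k-m}$. Comparing $S$ with the set obtained by
deleting one defective is the idea behind the converse in \cite{Sca}. Here the
whole mixture $\bar P_{k-m}$ serves as an auxiliary law. This raises the required
evidence from $\ln k$ to $\ln n$ per defective, and it assumes nothing about the
algorithm's accuracy on smaller sets.

\begin{lemma}\label{remove}
Let $D<\infty$ and $1\le m\le k$. With probability $1-o(1)$,
\begin{equation}\label{rem}
\bar P_{k-m}(Y)\ \ge\ \frac{P_S(Y)}{\binom nk}\left(\frac{n-k}{m}\right)^{m}
\exp\left\{-\frac mk\left(DN+T^{2/3}\right)\right\}.
\end{equation}
For $m=1$, the same holds with $N$ replaced by the number $N'$ of pools that
contain exactly one defective.
\end{lemma}
\begin{proof}
Let $A$ be a uniformly random $m$-element subset of $S$, independent of $Y$ given
$S$. Keeping only the subsets of $S$ in the mixture gives
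\[
\bar P_{k-m}(Y)\ge\frac{\binom km}{\binom n{k-m}}\,\E_A\,P_{S\setminus A}(Y),
\qquad
\frac{\binom km}{\binom n{k-m}}=\frac{\binom{n-k+m}{m}}{\binom nk}
\ge\frac{((n-k)/m)^m}{\binom nk}.
\]
The pools are functions of $Y$. Deleting $A$ changes the true result of test $t$
exactly when $\emptyset\ne X_t\cap S\subseteq A$. Let $q_t$ be the probability of
this event over $A$. Then $0\le q_t\le(m/k)U_t$, and $q_t$ is determined by $S$
and the outcomes before time $t$. By Jensen's inequality,
\[
\E_A\,P_{S\setminus A}(Y)\ge P_S(Y)\exp\Big\{-\frac mk\sum_{t=1}^TZ_t\Big\},
\qquad Z_t=\frac km\,q_t\ln\frac{W_1(Y_t)}{W_0(Y_t)},
\]
where $Z_t=0$ if $U_t=0$. Since $D<\infty$ and $\Y$ is finite, the $Z_t$ are
uniformly bounded. Their conditional means are $(k/m)q_tD\le U_tD$. Thus
$\sum_tZ_t\le DN+T^{2/3}$ with probability $1-o(1)$, which proves (\ref{rem}).
When $m=1$, the factor $kq_t$ is the indicator of $|X_t\cap S|=1$, which gives the
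last claim.
\end{proof}

\begin{theorem}\label{converse}
If $c<c^*(1-\phi)$, then $\Pr\{|\hat S\triangle S|\le d\}\to0$ for every sequence
of algorithms with deadline $ck\ln n$.
\end{theorem}
\begin{proof}
If $c<(1-\theta)/C$, use Lemma~\ref{few} with $\pi_0=\pi^*$. Otherwise
(\ref{equiv}) gives $D<\infty$ and $c\,\pi_cD<1-\phi$. Choose $\pi_0\in(\pi_c,1)$
with $c\,\pi_0D<1-\phi$. By Lemma~\ref{few}, on $\G$ and outside an event of
probability $o(1)$,
\begin{equation}\label{Nupper}
DN/k<c\,\pi_0D\ln n .
\end{equation}
Now let $m=\lceil(d+1)\ln(n+1)\rceil$. Then $m=n^{\phi+o(1)}\le k$ for large $n$,
and $\ln V\le m$. Apply (\ref{meta}) with $Q=\bar P_{k-m}$ and $\gamma=m$, and
combine it with (\ref{rem}). On $\G$, outside an event of probability $o(1)$,
\[
\frac{DN+T^{2/3}}{k}>\ln\frac{n-k}{m}-2=(1-\phi-o(1))\ln n .
\]
Since $T^{2/3}/k=o(\ln n)$, this contradicts (\ref{Nupper}) for large $n$. Hence
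$\Pr\{\G\}\to0$.
\end{proof}

\subsection{Verification by the Search Outcomes}\label{ach}

Our algorithm follows the outline of \cite{Sca2}: isolate defectives in bins,
locate each with a channel code, clean up, and retest. Bins and codes are also
used in \cite{CJBJ}, and Forney's rule is applied to single-target search in
\cite{KSJ}. We depart from this outline in two ways. First, the code is biased
towards positive tests, and the erasure rule includes the hypothesis that the bin
is empty. This protects the empty bin like the special message in the red alert
problem \cite{BNZ,NSD}. Second, a candidate is retested only if the clean-up
finds another defective in its bin, so almost all candidates are never tested
again.

\begin{theorem}\label{achieve}
Let $\lambda>0$, $a>0$ and $c>c^*(\lambda)$. For all large $n$ there is a
randomized four-stage algorithm with deadline $ck\ln n$ such that, for every $S$
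with $|S|\le k$ and every integer $d\ge0$,
\begin{equation}\label{achbound}
\Pr\{|\hat S\triangle S|>d\}\le\frac{n^{1-\lambda}}{d+1}+3n^{-a}.
\end{equation}
\end{theorem}
\begin{proof}
Choose $\pi\in(0,1)$ and $b<c$ with
\begin{equation}\label{bcond}
bI(\pi)>1-\theta,\qquad b\pi D>\lambda .
\end{equation}
Let $\epsilon\in(0,1/2)$ be a small constant, and put $k'=\lceil8\epsilon k\rceil$.
Fix $\Y_1\subset\Y$ with $\Delta=W_1(\Y_1)-W_0(\Y_1)>0$, and write
$p_1=W_1(\Y_1)$. Suppose that one pool is tested $r$ times and is declared
positive if the fraction of outcomes in $\Y_1$ exceeds $p_1-\Delta/2$. By
Hoeffding's inequality, this \emph{repeated test} errs with probability at most
$e^{-r\Delta^2/2}$.

\medskip\noindent\emph{Stage 1.} Partition the items uniformly at random into
$B=\lceil k/\epsilon\rceil$ bins whose sizes differ by at most one. Apply the
repeated test to each bin with $r=\lceil4\Delta^{-2}\ln(1/\epsilon)\rceil$, so
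that it errs with probability at most $\epsilon^2$. Flag the bins declared
positive. Abort if more than $(1+2\epsilon)k$ bins are flagged.

\medskip\noindent\emph{Stage 2.} Give each item $j$ a codeword
$\mathbf x_j\in\{0,1\}^\ell$ of length $\ell=\lceil b\ln n\rceil$, all entries
being independent and equal to $1$ with probability $\pi$. For each flagged bin
make $\ell$ tests, the $t$-th of which pools the items $j$ of the bin with
$x_{j,t}=1$. Let $\mathbf y$ be the $\ell$ outcomes, and put
$p(\mathbf y|\mathbf x)=\prod_tW_{x_t}(y_t)$. Item $j$ becomes a
\emph{candidate} if
\begin{equation}\label{rule}
p(\mathbf y|\mathbf x_j)\ >\ \sum_{i\ne j}p(\mathbf y|\mathbf x_i)
\ +\ n^{\lambda}\,p(\mathbf y|\mathbf 0),
\end{equation}
where the sum runs over the other items of the bin. At most one item per bin can
satisfy (\ref{rule}). If none does, the bin is erased.

\medskip\noindent\emph{Stage 3.} Make
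$T_3=\lceil128(a+1)\Delta^{-2}k'\ln n\rceil$ tests. Every item that is not a
candidate, from any bin, joins each pool independently with probability
$\nu=1/(2k')$. Such an item $j$ is \emph{found} if
\begin{equation}\label{score}
\sum_{t=1}^{T_3}\mathbf 1\{j\in X_t\}
\big(\mathbf 1\{Y_t\in\Y_1\}-p_1+\Delta/4\big)>0 .
\end{equation}
This is a version of the noisy COMP decoder of \cite{CJSA}. Abort if more than
$k'$ items are found.

\medskip\noindent\emph{Stage 4.} For each candidate whose bin contains a found
item, apply the repeated test to the candidate alone with
$r=\lceil2(a+1)\Delta^{-2}\ln n\rceil$. Discard it if it is declared negative.
Output the found items and the remaining candidates.

\medskip
The abort rules ensure that the number of tests never exceeds
\[
\big[(1+2\epsilon)b+1040(a+1)\Delta^{-2}\epsilon+o(1)\big]\,k\ln n .
\]
For small $\epsilon$ and large $n$ this is below $ck\ln n$. To bound the error
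probability, we analyze the procedure with the abort rules removed and count an
abort as a failure.

We first show that few defectives fail to become candidates. Reveal the positions
of the defectives in the partition one at a time. Each lands in a bin that already
holds a defective with conditional probability at most
$k\lceil n/B\rceil/(n-k)\le2\epsilon$. By the Chernoff bound, with probability
$1-e^{-\Omega(k)}$ this happens at most $3\epsilon k$ times, and then at most
$6\epsilon k$ defectives share a bin with another defective.

Consider a flagged bin whose only defective is $j$. By the law of large numbers,
\[
\frac1\ell\ln\frac{p(\mathbf y|\mathbf x_j)}{\prod_tQ_\pi(y_t)}\to I(\pi),
\qquad
\frac1\ell\ln\frac{p(\mathbf y|\mathbf x_j)}{p(\mathbf y|\mathbf 0)}\to\pi D
\]
in probability. (If $D=\infty$, then $p(\mathbf y|\mathbf 0)=0$ with probability
tending to one.) Given $(\mathbf x_j,\mathbf y)$, the sum in (\ref{rule}) has mean
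at most $(n/B)\prod_tQ_\pi(y_t)$, and $n/B=n^{1-\theta+o(1)}$. By (\ref{bcond})
and Markov's inequality, both terms on the right of (\ref{rule}) are
$o(p(\mathbf y|\mathbf x_j))$ in probability. So a defective that is alone in its
bin fails to become a candidate with probability at most
$\epsilon^2+o(1)\le\epsilon$.

Given the partition, different bins behave independently. Hence, with probability
$1-e^{-\Omega(k)}\ge1-n^{-a}$, all of the following hold: at most $6\epsilon k$
defectives share a bin, at most $2\epsilon k$ of the others fail to become
candidates, and at most $2\epsilon k$ bins without defectives are flagged. In that
case Stage~1 does not abort, and at most $k'$ defectives enter Stage~3.

Condition on such a history, and let $Z$ be one term of (\ref{score}). Then
$|Z|\le1$ and $\E Z^2\le\nu$. If $j$ is defective, $\E Z=\nu\Delta/4$. If it is
not, a pool containing $j$ is truly positive with probability at most
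$k'\nu=1/2$, so $\E Z\le-\nu\Delta/4$. The inequality $e^x\le1+x+x^2$ for
$|x|\le1$ gives $\E e^{-\Delta Z/8}\le1-\nu\Delta^2/64$ in the first case, and
$\E e^{\Delta Z/8}\le1-\nu\Delta^2/64$ in the second. Each item is therefore
misclassified with probability at most $e^{-T_3\nu\Delta^2/64}\le n^{-a-1}$. Thus
Stage~3 finds exactly the defectives that entered it, and does not abort, except
with probability $n^{-a}$. Likewise, Stage~4 makes no mistake except with
probability $n^{-a}$.

Suppose that none of these exceptional events occurs. Then the output contains
$S$, and every found item is defective. Consider a non-defective candidate whose
bin contains a defective. That defective is not a candidate, since a bin has at
most one. It is therefore found in Stage~3, and the false candidate is retested
and discarded in Stage~4. The only errors left are candidates from bins without
defectives.

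In such a bin $\mathbf y$ has law $p(\cdot|\mathbf 0)$ and is independent of the
codewords. By Markov's inequality, a given item satisfies
$p(\mathbf y|\mathbf x_j)>n^\lambda p(\mathbf y|\mathbf 0)$ with probability at
most $n^{-\lambda}$. The expected number of such candidates is thus at most
$n^{1-\lambda}$. One more application of Markov's inequality gives
(\ref{achbound}).
\end{proof}

The algorithm uses a number of arithmetic operations polynomial in $n$, and it
needs only an upper bound on $|S|$. Together with the converse, it gives our main
result.

\begin{theorem}\label{capacity}
Every $c>c^*(1-\phi)$ is achievable with tolerance $d$ in four stages. For every
$c<c^*(1-\phi)$, the success probability of any algorithm tends to zero. In
particular,
\begin{equation}\label{cap}
C_{GT}(\theta)=\max_{0<\pi<1}\ \min\big\{I(\pi),\ (1-\theta)\,\pi D\big\},
\end{equation}
and $C_{GT}(\theta)=C$ if and only if $\theta\le\theta_0$.
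\end{theorem}
\begin{proof}
If $c>c^*(1-\phi)$, then by continuity $c>c^*(\lambda)$ for some
$\lambda>1-\phi$, and the right side of (\ref{achbound}) tends to zero. The second
claim is Theorem~\ref{converse}. Taking $d=0$ gives
$C_{GT}(\theta)=(1-\theta)/c^*(1)$, which is (\ref{cap}). This equals $C$ exactly
when $(1-\theta)\pi^*D\ge C$.
\end{proof}

\subsection{The Error Exponent and the Role of Adaptivity}

Above the threshold, we can ask how fast the error probability decays. Let
$\varepsilon_n(c)$ be the infimum of $\max_{|S|\le k}\Pr\{\hat S\ne S\}$ over all
algorithms with deadline $ck\ln n$. Let $\bar\varepsilon_n(c)$ be the same infimum
when there is no deadline, and the \emph{expected} number of tests is at most
$ck\ln n$ for each such $S$. The next theorem shows that the deadline costs
nothing in the exponent.

\begin{theorem}\label{exponent}
For every $c>c^*(1)$,
\[
\lim_{n\to\infty}\frac{-\ln\varepsilon_n(c)}{\ln n}
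=\lim_{n\to\infty}\frac{-\ln\bar\varepsilon_n(c)}{\ln n}=c\,\pi_cD-1 ,
\]
where the common value is infinite if $D=\infty$.
\end{theorem}
\begin{proof}
Clearly $\bar\varepsilon_n(c)\le\varepsilon_n(c)$. Let $0<\lambda<c\,\pi_cD$. Since
$c>(1-\theta)/C$, the continuity of $\pi_c$ and (\ref{equiv}) give
$c>c^*(\lambda)$. Theorem~\ref{achieve} with $a=\lambda$ and $d=0$ then yields
$\varepsilon_n(c)\le4n^{1-\lambda}$ for large $n$.

For the other direction let $D<\infty$. Take an algorithm with at most $ck\ln n$
expected tests and worst-case error probability $\varepsilon$. Fix $c'>c$ and
$\pi_0\in(\pi_{c'},1)$. Stop the algorithm after $T=\lfloor c'k\ln n\rfloor$ tests,
and output the empty set if it has not finished. For a uniformly random $S$ of
size $k$, Markov's inequality shows that the stopped algorithm is correct with
probability at least $1-c/c'-\varepsilon$.

Fix the internal randomness. Let $F$ be the set of outcome sequences $y$ such that
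$|\hat S(y)|=k$ and the pair $(S,Y)=(\hat S(y),y)$ satisfies both $N<\pi_0T$ and
(\ref{rem}) with $m=1$. Summing (\ref{rem}) over $F$ gives
\[
\bar P_{k-1}(F)\ge(n-k)\,e^{-(\pi_0TD+T^{2/3})/k}
\sum_{y\in F}\frac{P_{\hat S(y)}(y)}{\binom nk}.
\]
By Lemmas~\ref{few} and~\ref{remove}, the last sum is at least the success
probability minus $o(1)$. On $F$ the original algorithm outputs $k$ items, which is
wrong whenever $|S|=k-1$. Averaging over the internal randomness, we obtain
\[
\varepsilon\ge\big(1-c/c'-\varepsilon-o(1)\big)\,n^{1-c'\pi_0D-o(1)} .
\]
Hence $\varepsilon\ge n^{1-c'\pi_0D-o(1)}$, the exponent here being negative. Let
$\pi_0\downarrow\pi_{c'}$ and then $c'\downarrow c$.
\end{proof}

The converse also shows why Stage~1 is there. Only pools with exactly one
defective count towards verification, and a non-adaptive design wastes a constant
fraction of its positive tests. Put $g(\pi)=-(1-\pi)\ln(1-\pi)$. This function is
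concave, and $g(\pi)<\pi$ for $0<\pi<1$.

\begin{corollary}\label{na}
Let $D<\infty$. If $c$ is achievable with $d=0$ in one stage, then
\[
c\ \ge\ \min_{0<\pi<1}\ \max\left\{\frac{1-\theta}{I(\pi)},\
\frac1{g(\pi)D}\right\}.
\]
For $\theta\ge\theta_0$, the right side is strictly larger than $c^*(1)$.
\end{corollary}
\begin{proof}
We may take the design to be deterministic, with $T=\lfloor ck\ln n\rfloor$ tests.
Let $u_t=\Pr\{U_t=1\}$, and let $\bar u$ be the average of the $u_t$. Fano's
inequality and the concavity of $I$ give $cI(\bar u)\ge1-\theta-o(1)$. Next use
(\ref{meta}) with $Q=\bar P_{k-1}$, $V=1$ and $\gamma=\sqrt{\ln n}$, together with
the last claim of Lemma~\ref{remove}. With probability $1-o(1)$ we get
$DN'\ge(1-o(1))k\ln n$, and so $D\,\E N'\ge(1-o(1))k\ln n$.

Suppose that pool $t$ has $s$ items, so that $1-u_t\le e^{-sk/n}$. If
$s\le n/\sqrt k$, it contains exactly one defective with probability
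\[
(1-u_t)\,\frac{sk}{n-s-k+1}\le(1+o(1))\,g(u_t).
\]
If $s>n/\sqrt k$, this probability is at most $k(1-s/n)^{k-1}=o(1)$. By concavity,
$\E N'\le T(g(\bar u)+o(1))$. Any limit point $\pi$ of $\bar u$ therefore satisfies
$cI(\pi)\ge1-\theta$ and $c\,g(\pi)D\ge1$, which proves the bound.

These two inequalities imply $c\,\pi_cD\ge c\,\pi D>1$. For $\theta\ge\theta_0$ the
constant $c^*(1)$ is the root of $c\,\pi_cD=1$, so they force $c>c^*(1)$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The Binary Symmetric Channel (BSC)}

Suppose that each result is flipped with probability $\rho\in(0,1/2)$, and let $h$
be the binary entropy function. Then $\pi^*=1/2$,
\[
I(\pi)=h\big(\rho+(1-2\rho)\pi\big)-h(\rho),\qquad
D=(1-2\rho)\ln\frac{1-\rho}{\rho},
\]
and $\theta_0=1-2C/D$. For $\theta>\theta_0$, the optimal $\pi$ is the positive
root of $I(\pi)=(1-\theta)\pi D$, and $c^*(1)=1/(\pi D)$. In this range $c^*(1)$
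is strictly larger than both terms of (\ref{oldlower}).

For $\rho=0.11$ we have $\theta_0\approx0.575$, and the constants are as follows.
The refined bound of \cite{Sca} lies between the last two columns.

\begin{center}
\begin{tabular}{c|c|ccc}
$\theta$ & optimal $\pi$ & lower bound (\ref{oldlower}) & threshold $c^*(1)$ &
upper bound (\ref{additive})\\ \hline
0.5 & 0.500 & 1.442 & 1.442 & 1.749\\
0.7 & 0.651 & 0.865 & 0.942 & 1.295\\
0.8 & 0.774 & 0.577 & 0.792 & 1.068\\
0.9 & 0.892 & 0.430 & 0.687 & 0.840
\end{tabular}
\end{center}

The first row shows that verification is free at $\theta=1/2$. This is true at
every noise level.

\begin{lemma}\label{half}
For every BSC, $C_{GT}(\theta)=C$ whenever $\theta\le1/2$. The constant $1/2$
cannot be increased.
\end{lemma}
\begin{proof}
With $\delta=1-2\rho$,
\[
C=\sum_{j\ge1}\frac{\delta^{2j}}{2j(2j-1)},\qquad
D=\sum_{j\ge1}\frac{2\,\delta^{2j}}{2j-1}.
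\]
The ratio of the $j$-th terms is $4j$. Hence $D>4C$, which gives $\theta_0>1/2$.
Also $D/C\to4$ as $\delta\to0$, so $\theta_0\to1/2$.
\end{proof}

\subsection{The Very Noisy Channel}

As $\rho\to1/2$, we have $D/C\to4$ and $I(\pi)/C\to4\pi(1-\pi)$ uniformly in $\pi$.
The optimal fraction of positive tests tends to $\max\{1/2,\theta\}$, and
(\ref{cap}) becomes
\[
\frac{C_{GT}(\theta)}{C}\ \longrightarrow\
\begin{cases}1,&\theta\le1/2,\\[2pt] 4\theta(1-\theta),&\theta\ge1/2.\end{cases}
\]
By comparison, (\ref{additive}) gives the ratio $4(1-\theta)/(4-3\theta)$, which is
smaller for every $0<\theta<1$.

\subsection{One-Sided Noise}

If some outcome can arise only from a truly positive test, then $D=\infty$ and
$C_{GT}(\theta)=C$ for all $\theta$. This covers the erasure channel, and it
recovers the result of \cite{Sca} for the Z-channel.

In the reverse Z-channel, a positive test is always reported correctly and a
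negative test is flipped with probability $\rho$. Here
\[
C_{GT}(\theta)=\max_{0<\pi<1}\min\Big\{h\big((1-\pi)(1-\rho)\big)-(1-\pi)h(\rho),\
(1-\theta)\,\pi\ln\frac1\rho\Big\}.
\]
For this and every other channel with $D<\infty$, we have $c^*(1)\to1/D$ as
$\theta\to1$. This agrees with the adaptive threshold in the linear regime
\cite{HKSZ}.

\section{Conclusions}\label{conc}

We determined the capacity of noisy adaptive group testing for every sparsity
exponent and every channel with finitely many outputs. The answer balances two
demands on the same tests: they must carry enough information to locate the
defectives, and enough of them must be positive to verify those defectives. An
erasure rule that uses the search outcomes for both purposes is optimal, and it
attains the best error exponent under a hard deadline. We have not determined
whether two or three stages can reach capacity when $\theta>\theta_0$, nor the
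optimal non-adaptive threshold. The converse in Theorem~\ref{exponent}, unlike
that in Theorem~\ref{capacity}, uses the algorithm's accuracy on sets of size
$k-1$. The exponent when the number of defectives is known exactly remains open.

\end{document}
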